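\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Recall}{\textsf{Recall}}
\newcommand{\Forget}{\textsf{Forget}}
\newcommand{\Refresh}{\textsf{Refresh}}
\newcommand{\Up}{\textsf{Raise}}
\newcommand{\Down}{\textsf{Lower}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{invariant}{Invariant}[section]
\newtheorem{question}{Question}[section]

\title{Dynamic Dominating Set in Uniformly Sparse Graphs\\ Without Rebuilding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n$-vertex graph with vertex costs in $[1/C,1]$, whose edges are inserted and deleted while its arboricity stays at most $\alpha$. Bukov and Solomon recently showed how to maintain an $O(\alpha)$-approximate \emph{minimum dominating set (MDS)} of such a graph deterministically, in $O(\alpha\log(Cn))$ amortized time per update. Their algorithm is organized around an intricate global rebuild procedure.

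We give a short, self-contained proof of their theorem, with approximation ratio $6\alpha+2$. Our algorithm never rebuilds. Every vertex has a price, which goes up when its dual constraint is violated and down when the constraint is slack. Each price change lowers one explicit convex potential, and the decrease pays for all the work that the change causes.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices with costs $c_v\in[1/C,1]$. A set $D\subseteq V$ is \emph{dominating} if every vertex outside $D$ is adjacent to a vertex of $D$, and the \emph{minimum dominating set (MDS)} problem asks for the cheapest such set. This is the set cover problem in which the sets are the closed neighborhoods of $G$.

\medskip\noindent
{\bf Uniformly sparse graphs.~}
A graph has \emph{arboricity} at most $\alpha$ if its edges can be split into $\alpha$ forests. Such a graph may have a very large maximum degree $\Delta$. Nevertheless, an $O(\alpha)$-approximate MDS can be found efficiently, both sequentially and distributedly \cite{BU17,MSW21,DGI22}.

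\medskip\noindent
{\bf The dynamic setting.~}
Here $V$ is fixed, $E$ is initially empty, and each update inserts or deletes one edge. The greedy-based algorithms of \cite{HIPS19,SU23} maintain a logarithmic approximation in $O(\Delta\log n)$ time per update. For unweighted graphs whose arboricity never exceeds $\alpha$, Bosek, Nadara, Pilipczuk and Zych-Pawlewicz \cite{BNPZ26} gave a randomized $O(\alpha^2)$-approximation with expected amortized update time $\alpha^{O(1)}\log n$.

Bukov and Solomon \cite{BS26} obtained a deterministic $O(\alpha)$-approximation for weighted graphs, with amortized update time $O(\alpha\log(Cn))$. They extend the set cover algorithm of Bhattacharya, Henzinger and Nanongkai \cite{BHN19}, which lets errors accumulate and removes them by global rebuilds. Much of their proof goes into making a rebuild fast when degrees are large.

\begin{tcolorbox}[sharp corners=all,colback=white!95!black]
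\begin{question}\label{q}
Can the same guarantees be obtained from a few local rules, with no rebuilding?
\end{question}
\end{tcolorbox}

\subsection{Our Contribution}
We answer Question~\ref{q} positively, and so obtain a new proof of the main theorem of \cite{BS26}.

\begin{theorem}\label{thm:main}
In a dynamic graph whose arboricity is always at most $\alpha$, a $(6\alpha+2)$-approximate MDS can be maintained deterministically in $O(\alpha\log(Cn))$ amortized time per update, after $O(n\log(Cn))$ preprocessing time.
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item The quantitative form of the theorem in \cite{BS26} has ratio $(1+5\eps)(6\alpha+2)$, update time $O(\alpha\log(Cn)/\eps^2)$ and preprocessing time $O(n\log(Cn)/\eps)$, for $\eps\in(0,1/3)$. Theorem~\ref{thm:main} implies it for all such $\eps$. As in \cite{BS26}, the algorithm is given $\alpha$.
\item No result is used as a black box. We have not optimized the constant in the running time, which is large.
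\end{itemize}

\subsection{Perspective}
{\bf What becomes simpler.~}
The proof in \cite{BS26} uses seven invariants and a potential with six components. It involves active and passive vertices, lazy levels, dead weights, outdated copies, a global error budget, and a rebuild that calls the water-filling subroutine of \cite{BHN19}. We need none of these devices. We keep three invariants, each a condition on a single vertex, and repair every violation at the vertex where it occurs.

\medskip\noindent
{\bf What is borrowed.~}
The cap on packing values, the two-part solution and the use of an orientation to bound its cost are due to Dory, Ghaffari and Ilchi \cite{DGI22}. We use them as adapted in \cite{BS26}, from which we also take the idea that a vertex may \emph{forget} about $\alpha$ of its neighbors. Our two rules for forgetting and recalling are an asymmetric version of the reset rule of Brodal and Fagerberg \cite{BF99}. Like \cite{BF99,BS26}, we analyze them against an orientation that the algorithm does not know.

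Moving a set up or down one level according to its weight goes back to Bhattacharya, Henzinger and Italiano \cite{BHI15}. Our potential is a variant of the dual objective of the Eisenberg--Gale program \cite{EG59}, as it arises in proportionally fair rate control \cite{KMT98}. The view of price adjustment as descent on such a function is developed by Cheung, Cole and Devanur \cite{CCD13}. Our contribution is to use this function to amortize the running time of a dynamic covering algorithm.

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and standard facts, and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:algo} gives the algorithm and its approximation ratio. Section~\ref{sec:analysis} bounds the running time, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We assume that $n\ge2$ and that $\alpha$ is an integer with $1\le\alpha\le n$, and we write $L=\log_2(Cn)$. Let $N[v]$ be the closed neighborhood of $v$, let $\tau_v=\min_{u\in N[v]}c_u$, and let $\OPT$ be the cost of an MDS. For $U\subseteq V$, write $c(U)=\sum_{v\in U}c_v$, and likewise $x(U)$. Arithmetic operations, including $\lfloor\log_2(\cdot)\rfloor$, take unit time. We fix
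\[
\eps=\frac1{1000},\qquad \lambda=\frac{2}{5\alpha},\qquad d=\lceil(1+\eps)\alpha\rceil,\qquad f=\frac{3d}{\eps}.
\]
Since $\eps$ is an absolute constant, $O(\cdot)$ and $\Omega(\cdot)$ hide it. In particular, $f=O(\alpha)$.

\begin{lemma}[Weak duality]\label{lm:duality}
If $x\ge0$ and $x(N[u])\le\rho c_u$ for all $u$, then $x(V)\le\rho\cdot\OPT$.
\end{lemma}
\begin{proof}
Sum the hypothesis over the vertices of an MDS, whose closed neighborhoods cover $V$.
\end{proof}

Rooting the trees of $\alpha$ forests gives an orientation of $G$ with out-degrees at most $\alpha$. If we allow out-degree $d$, the orientation can be made to change slowly. We use orientations only in the analysis.

\begin{lemma}[Essentially \cite{BF99}]\label{lm:orient}
The successive graphs can be oriented with out-degrees at most $d$ so that each update reverses $O(\log n)$ edges.
\end{lemma}
\begin{proof}
A deletion needs no reversal. Before inserting $\{a,b\}$, let $B_i$ be the set of vertices reachable from $a$ along at most $i$ directed edges. If all vertices of $B_i$ have out-degree $d$, then $B_{i+1}$ spans at least $d|B_i|$ edges. It spans at most $\alpha|B_{i+1}|$ edges, so $|B_{i+1}|\ge(1+\eps)|B_i|$. Hence a path of length $O(\log n)$, possibly empty, leads from $a$ to a vertex of out-degree less than $d$. Reverse this path and direct the new edge out of $a$.
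\end{proof}

\section{Technical Overview}\label{sec:overview}

{\bf A sum in place of a maximum.~}
Give every vertex $u$ a price $p_u\ge 0$ that is exponential in its level. In the primal-dual hierarchy of \cite{BHI15,BHN19,BS26}, the packing value $x_v$ is ideally the reciprocal of the \emph{largest} price in $N[v]$. We instead take $x_v=1/P_v$, where $P_v$ is the \emph{sum} of these prices plus a term that caps $x_v$. The benefit is that
\[
\Phi=\sum_u c_up_u-\sum_v\ln P_v
\qquad\text{satisfies}\qquad
\frac{\partial\Phi}{\partial p_u}=c_u-x(N[u]).
\]
Thus $\Phi$ falls when we raise the price of a violated constraint, and it also falls when we lower the price of a slack one. An edge update affects only two of the logarithms, so it adds $O(L)$ to $\Phi$. It therefore suffices to spend $O(\alpha)$ time per unit decrease of $\Phi$. There are two obstacles to doing so.

\medskip\noindent
{\bf A packing value may enter many constraints.~}
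We restrict the sum $P_v$ to a list of $O(\alpha)$ neighbors, and count $x_v$ only in their constraints. When a list gets too long, we cut it down but keep an entry of highest price. Then $\Phi$ grows by at most one per discarded entry.

\medskip\noindent
{\bf A price may enter many sums.~}
As lists have length $O(\alpha)$, a change of $p_u$ matters to $v$ only if $p_ux_v=\Omega(1/\alpha)$. The change moves $\ln P_v$ by $\Omega(1/\alpha)$ for every such $v$, and the total movement of the logarithms is at most a constant times the decrease of $\Phi$. So we can afford to notify all these vertices. We can also afford $O(\alpha)$ time to recompute $x_v$ whenever $\ln P_v$ has moved by a constant.

\section{Our Dynamic Algorithm}\label{sec:algo}

\paragraph{Lists.}
Each vertex $v$ has a \emph{list} $S(v)\subseteq N[v]$, which always contains $v$. Let
\[
R(u)=\{v: u\in S(v)\}\qquad\text{and}\qquad F(u)=N[u]\setminus R(u).
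\]
We say that $u$ \emph{remembers} the vertices of $R(u)$ and has \emph{forgotten} those of $F(u)$.

\paragraph{Prices and packing values.}
Each vertex $v$ has an integer \emph{level} $\ell(v)\ge0$ and a stored \emph{packing value} $x_v>0$. Its \emph{price}, \emph{total price} and \emph{weight} are, respectively,
\[
p_v=\frac{(1+\eps)^{\ell(v)}-1}{c_v},\qquad
P_v=\frac1{\lambda\tau_v}+\sum_{u\in S(v)}p_u,\qquad
\omega(v)=x(R(v)).
\]
To \emph{refresh} $v$ is to compute $P_v$ and set $x_v\gets1/P_v$. This is the only way in which $x_v$ changes. Between refreshes we do not maintain $P_v$, but only a version of it that is insensitive to small prices:
\[
\hat P_v=\frac1{\lambda\tau_v}+\sum_{u\in S(v)}\max\Bigl\{p_u,\ \frac{\eps}{f x_v}\Bigr\}.
\]

\paragraph{The solution.}
Let $T=\{u:p_u>0\}$ and $H=\{v\notin T: x_v\ge(1-3\eps)\lambda\tau_v\}$. The solution $D$ consists of $T$ together with one cheapest vertex of $N[v]$ for each $v\in H$.

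\subsection{Invariants}
Once an update has been processed, every vertex $v$ satisfies the following.

\begin{invariant}[Lists]\label{inv:list}
$|S(v)|\le f$ and $|F(v)|\le(1+\eps)d$.
\end{invariant}
\begin{invariant}[Accuracy]\label{inv:acc}
$|x_v\hat P_v-1|\le2\eps$.
\end{invariant}
\begin{invariant}[Weights]\label{inv:weight}
$\omega(v)\le(1+6\eps)c_v$, and if $p_v>0$ then $\omega(v)\ge(1-6\eps)c_v$.
\end{invariant}

\begin{observation}\label{obs:acc}
Suppose that $|S(v)|\le f$. If $v$ violates Invariant~\ref{inv:acc}, then $|x_vP_v-1|>\eps$. If $v$ satisfies it, then
\begin{equation}\label{eq:acc}
|x_vP_v-1|\le3\eps,\qquad\text{and hence}\qquad x_v\le(1+3\eps)\lambda c_u\ \text{ for all }u\in N[v].
\end{equation}
\end{observation}
\begin{proof}
We have $0\le x_v\hat P_v-x_vP_v\le|S(v)|\,\eps/f\le\eps$, and $P_v\ge1/(\lambda\tau_v)\ge1/(\lambda c_u)$.
\end{proof}

\subsection{Approximation guarantee}

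\begin{lemma}\label{lm:approx}
If the invariants hold, then $D$ is a dominating set and $c(D)\le(6\alpha+2)\OPT$.
\end{lemma}
\begin{proof}
If $N[v]\cap T=\emptyset$, then $P_v=1/(\lambda\tau_v)$, so $v\in H$ by \eqref{eq:acc}. Thus $D$ is dominating.

We first compare $x(V)$ with $\OPT$. Every $u$ has $|F(u)|\le(1+\eps)^2(\alpha+1)$, and $(1+\eps)^2(1+3\eps)\le1+6\eps$. So Invariant~\ref{inv:weight} and \eqref{eq:acc} give
\[
x(N[u])=\omega(u)+x(F(u))\le(1+6\eps)\bigl(1+(\alpha+1)\lambda\bigr)c_u .
\]
By Lemma~\ref{lm:duality}, $x(V)\le(1+6\eps)\frac{7\alpha+2}{5\alpha}\OPT$.

Next we compare $c(D)$ with $x(V)$. Orient $G$ with out-degrees at most $\alpha$. By \eqref{eq:acc}, the packing values of the out-neighbors of $u$ sum to at most $\frac25(1+3\eps)c_u$. Hence every $u\in T$ has
\[
x_u+\sum_{v:\,v\to u}x_v\ \ge\ (1-6\eps)c_u-\tfrac25(1+3\eps)c_u\ =\ \tfrac35(1-12\eps)c_u .
\]
Summing over $T$ gives $(1-12\eps)c(T)\le\frac53x(T)+\frac{5\alpha}3x(V)$. The definition of $H$ gives $(1-3\eps)\sum_{v\in H}\tau_v\le\frac{5\alpha}2x(H)$. Since $T$ and $H$ are disjoint and $\frac53\le\frac{5\alpha}2$, we obtain
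\[
(1-12\eps)\,c(D)\le\Bigl(\frac{5\alpha}3+\frac{5\alpha}2\Bigr)x(V)=\frac{25\alpha}6\,x(V)\le(1+6\eps)\frac{35\alpha+10}{6}\,\OPT .
\]
The lemma follows because $\frac{1+6\eps}{1-12\eps}<\frac{36}{35}$.
\end{proof}

\subsection{Algorithm description}\label{sec:description}
Initially $S(v)=\{v\}$, $\ell(v)=0$ and $x_v=1/P_v=\lambda c_v$ for every $v$, and the invariants hold. An update of an edge $\{a,b\}$ is processed in four phases.

\begin{tcolorbox}[sharp corners=all,colback=white]
\begin{enumerate}
\item Update the graph, $\tau_a$ and $\tau_b$. An insertion changes no list, so $a$ joins $F(b)$ and $b$ joins $F(a)$. A deletion removes $a$ from $S(b)$ and $b$ from $S(a)$, if present.

\item Apply the following rules, in any order, until neither applies.
\begin{itemize}
\item \Recall: if $|F(u)|>(1+\eps)d$, add $u$ to $S(v)$ for every $v\in F(u)$.
\item \Forget: if $|S(v)|>f$, pick $u\in S(v)$ of highest price and set $S(v)\gets\{v,u\}$.
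\end{itemize}

\item Refresh $a$, $b$, and every vertex whose list was modified.

\item Repeatedly apply the first of the following rules that applies to some vertex, until none does.
\begin{itemize}
\item \Refresh: if $|x_v\hat P_v-1|>2\eps$, refresh $v$.
\item \Up: if $\omega(u)>(1+6\eps)c_u$, increase $\ell(u)$ by one.
\item \Down: if $p_u>0$ and $\omega(u)<(1-6\eps)c_u$, decrease $\ell(u)$ by one.
\end{itemize}
\end{enumerate}
\end{tcolorbox}

Invariant~\ref{inv:list} holds from the end of Phase~2, and all three invariants hold at the end of Phase~4. Termination is proved in Section~\ref{sec:analysis}. We call an application of \Up{} or \Down{} a \emph{step}. Since \Refresh{} has priority, \eqref{eq:acc} holds at every vertex just before any step.

\begin{lemma}\label{lm:range}
At all times, $P_v$ and $1/x_v$ lie in $[1,5Cn^2]$ for every $v$.
\end{lemma}
\begin{proof}
Just before $u$ is raised,
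\[
(1+6\eps)c_up_u\le p_u\,\omega(u)\le\sum_{v\in R(u)}P_vx_v\le(1+3\eps)n,
\]
so $p_u\le Cn$. The new price is $p_u+\eps(p_u+1/c_u)\le2Cn$. Therefore $1\le P_v\le\frac52\alpha C+2Cn^2\le5Cn^2$ at all times. The number $1/x_v$ is a current or earlier value of $P_v$.
\end{proof}

\paragraph{Data structures.}
Each vertex $u$ stores $\ell(u)$, $p_u$, $x_u$, $\hat P_u$ and $\omega(u)$, and keeps $S(u)$ and $F(u)$ as doubly linked lists with their sizes. It keeps $R(u)$ in an array of doubly linked \emph{buckets}, with $v$ in bucket $\lfloor\log_2x_v\rfloor$. By Lemma~\ref{lm:range}, $O(L)$ buckets suffice, so preprocessing takes $O(nL)$ time. All entries that concern the same pair of vertices are linked by pointers. A balanced search tree on $N[u]$, ordered by cost and then by name, locates an updated edge and maintains $\tau_u$ and a vertex attaining it.

For each rule we keep a linked list of the vertices to which it applies. For each vertex we count its reasons for being in $D$: membership in $T$, and being the chosen cheapest vertex for a member of $H$. These lists and counters need $O(1)$ time per change of a stored quantity. We thus have the following costs.
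\begin{itemize}
\item Phase~1 takes $O(\log n)$ time.
\item Phase~2 takes $O(1)$ time per list entry added or removed. The affected values $\hat P_v$ are recomputed in Phase~3.
\item Refreshing $v$ takes $O(f)=O(\alpha)$ time. We compute $P_v$, $x_v$ and $\hat P_v$ from $S(v)$. Then, for each $u\in S(v)$, we correct $\omega(u)$ and move $v$ to the right bucket of $u$.
\end{itemize}
Steps are implemented in Lemma~\ref{lm:step}.

\section{Amortized runtime analysis}\label{sec:analysis}

Fix a sequence of $t$ updates. The bounds below hold for every finite prefix of the execution on this sequence, so they also show that the loops in Phases~2 and~4 terminate. Our potential is
\[
\Phi=\sum_{u\in V}c_up_u-\sum_{v\in V}\ln P_v .
\]
It does not involve the packing values, so refreshes do not change it.

\subsection{List changes}

\begin{lemma}\label{lm:lists}
In total, $O(t\log n)$ entries are added to or removed from the lists $S(v)$.
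\end{lemma}
\begin{proof}
Let $A$ be the number of additions. The initial entries are never removed, so there are at most $A$ removals. Take the orientations of Lemma~\ref{lm:orient}, and call an edge $v\to u$ \emph{bad} if $u\notin S(v)$. Phase~1 and the accompanying reversals create $O(\log n)$ bad edges per update.

A \Recall{} at $u$ adds $r>(1+\eps)d$ entries. At most $d$ of the corresponding edges leave $u$. The others, at least $r-d\ge\frac{\eps}{1+\eps}r$ in number, were bad and cease to be so. A \Forget{} at $v$ removes $r>f-2\ge2d/\eps$ entries, and it creates at most $d\le\frac\eps2r$ bad edges. The number of bad edges starts at zero and is never negative, so
\[
0\le O(t\log n)-\frac{\eps}{1+\eps}A+\frac\eps2A .
\]
Hence $A=O(t\log n)$.
\end{proof}

\subsection{Price changes}
Consider a step that moves the price of $u$, in either direction, between the values $p$ and $p+\eta$, where $\eta>0$. By the definition of prices,
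\begin{equation}\label{eq:eta}
\eta=\eps\,(p+1/c_u).
\end{equation}
Let $g$ be the sum, over all $v$, of the absolute change of $\ln P_v$ in this step. We call $g+\eta c_u$ the \emph{size} of the step. By \eqref{eq:eta}, the size is at least $\eps$.

\begin{lemma}\label{lm:step}
A step of size $s$ decreases $\Phi$ by $\Omega(s)$ and can be carried out in $O(\alpha s)$ time.
\end{lemma}
\begin{proof}
The step changes $P_v$ exactly for $v\in R(u)$. For such $v$, the smaller of the old and new values of $P_v$ is at least $p+1/(\lambda\tau_v)\ge p+1/c_u$. By \eqref{eq:eta}, the two values therefore differ by a factor of at most $1+\eps$. By the mean value theorem, the absolute change of $\ln P_v$ is $\eta/\xi_v$ for some $\xi_v$ between them, and \eqref{eq:acc} gives $|x_v\xi_v-1|\le5\eps$. Summing $\eta x_v=(x_v\xi_v)(\eta/\xi_v)$ over $v\in R(u)$ yields
\begin{equation}\label{eq:g}
(1-5\eps)g\ \le\ \eta\,\omega(u)\ \le\ (1+5\eps)g .
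\end{equation}
A \Up{} decreases $\Phi$ by $g-\eta c_u$, and its condition together with \eqref{eq:g} gives $g>\frac{1+6\eps}{1+5\eps}\eta c_u$. A \Down{} decreases $\Phi$ by $\eta c_u-g$, and likewise $g<\frac{1-6\eps}{1-5\eps}\eta c_u$. In both cases the decrease is $\Omega(g+\eta c_u)$.

A step changes no packing value or weight. So, apart from $O(1)$ work at $u$, we only have to correct the values $\hat P_v$ for $v\in R(u)$, in $O(1)$ time each. By its definition, $\hat P_v$ is unaffected unless
\[
x_v>\theta:=\frac{\eps}{f\,(p+\eta)} .
\]
Here $1/\theta=O(\alpha\eta)$, because $p\le\eta/\eps$. By \eqref{eq:acc}, all $v\in R(u)$ have $x_v\le c_u$. Hence it suffices to scan the buckets of $u$ whose ranges meet $[\theta,c_u]$. There are $O(1+c_u/\theta)$ such buckets. Every vertex in them has $x_v>\theta/2$, so they hold at most $2\omega(u)/\theta$ vertices. The time is therefore $O\bigl(1+\alpha\eta c_u+\alpha\eta\,\omega(u)\bigr)$, which is $O(\alpha s)$ by \eqref{eq:g}.
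\end{proof}

\begin{lemma}\label{lm:total}
The sizes of all steps sum to $O(tL)$.
\end{lemma}
\begin{proof}
We first bound the increases of $\Phi$. Phase~1 changes only the terms $\ln P_a$ and $\ln P_b$, so it adds $O(L)$ by Lemma~\ref{lm:range}. A \Recall{} does not increase $\Phi$. A \Forget{} that removes $r$ entries from $S(v)$ keeps an entry whose price is at least that of each removed one. So it divides $P_v$ by at most $r+1$, and adds at most $\ln(r+1)\le r$ to $\Phi$. By Lemma~\ref{lm:lists}, all increases sum to $O(tL)$.

Next, $\Phi$ is never more than $O(tL)$ below its initial value. Indeed, $\sum_uc_up_u$ starts at zero and stays nonnegative. A vertex that has always been isolated is still in its initial state. For each of the at most $2t$ other vertices, $\ln P_v$ is within $O(L)$ of its initial value.

It follows that the decreases of $\Phi$ sum to $O(tL)$, and Lemma~\ref{lm:step} finishes the proof.
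\end{proof}

\subsection{Total runtime}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:lists}, Phases~1 and~2 take $O(t\log n)$ time in total, and Phase~3 performs $O(t\log n)$ refreshes. By Lemmas~\ref{lm:step} and~\ref{lm:total}, there are $O(tL)$ steps and they take $O(\alpha tL)$ time.

It remains to count the refreshes in Phase~4. Consider one of them, at a vertex $v$. Right after the previous refresh of $v$ (or the initialization) we had $x_vP_v=1$, and now $|x_vP_v-1|>\eps$ by Observation~\ref{obs:acc}. So $\ln P_v$ has moved by at least $\ln(1+\eps)$ in between. All of this movement is due to steps, because any change of $S(v)$ or $\tau_v$ is followed by a refresh of $v$ in Phase~3. By Lemma~\ref{lm:total}, steps move the values $\ln P_v$ by $O(tL)$ in total. Hence there are $O(tL)$ such refreshes.

A refresh takes $O(\alpha)$ time, so the $t$ updates take $O(\alpha t\log(Cn))$ time. The preprocessing time was bounded in Section~\ref{sec:description}. The invariants hold after every update, so Lemma~\ref{lm:approx} gives the approximation ratio.
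\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}
When packing values are defined through sums of prices, the natural local rules descend a single potential, and the theorem of Bukov and Solomon follows without rebuilding. Our argument does not settle the questions raised in \cite{BS26}: a ratio close to $\alpha$, a worst-case time bound, and the removal of the factor $\log(Cn)$. The dependence on $C$ enters our update time only through the range of $\ln P_v$ in Lemma~\ref{lm:range}, which may be a useful starting point for removing it.

\end{document}
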